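# Recombining summary values makes Approximate Bayesian Computation tractable for any number of summaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate Bayesian Computation (ABC) needs informative summaries and a tight tolerance to be accurate, and its usual cost is then exponential in the number $K$ of summaries. We prove that this cost is avoidable whenever the summaries are sums of $n$ independent, bounded summary values, whatever their distribution. Suppose that a Gaussian tolerance exceeds the influence of one summary value by a factor $5\sqrt{\log n}$. Then recombining $O(\min\{K,n/\log n\})$ simulated data sets gives, in polynomial time, a positive and unbiased estimate of the ABC likelihood whose relative error is small on average over data from the model. This number of data sets is minimax optimal up to a constant. The tolerance is within a factor $O(\log n)$ of the point below which every method needs superpolynomially many simulations. We also bound, at every sample size, the Kullback-Leibler divergence between the exact posterior and the ABC posterior. For smooth regular models the bound is $O(\log n/n)$, and no low-dimensional sufficient statistic is needed. The sampling guarantees extend to thinned mixing time series.

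## 1 Introduction

ABC methods approximate a posterior $\pi(\theta|x)\propto \ell(x|\theta)\pi(\theta)$ when the model can be simulated but its likelihood cannot be evaluated. The data are reduced to a summary $T\in\mathbb R^K$. With a Gaussian kernel of tolerance $\sigma$, the likelihood at a summary $s$ is replaced by

$$\ell_{\rm abc}(s|\theta)=E_\theta\exp\{-\|T-s\|^2/(2\sigma^2)\}.\tag{1}$$

The standard sampler proposes $\theta$, simulates one data set, and accepts with probability equal to the kernel. All $K$ coordinates must match at once, so performance deteriorates quickly with $K$ (Blum, 2010; Barber et al., 2015). The asymptotic theory mostly keeps $K$ fixed (Frazier et al., 2018). Nguyen (2026) lets $K$ grow, with a simulation budget that is exponential in $K$ and no computational lower bound.

Ratmann et al. (2013) asked how to set the tolerance, and how long to simulate, so that ABC is accurate without an appeal to asymptotics. They worked with *summary values*, the independent replicates from which summary statistics are computed. Their guarantees require a simple parametric model for these values, a bijective link between its parameters and $\theta$, and either independent tests or joint normality. They left general distributions and correlated summaries open. Synthetic likelihood (Wood, 2010) also obtains tractability from a distributional assumption.

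The closest earlier attempt to lower the cost of ABC itself is that of Prangle et al. (2018). They apply rare-event methods to the random inputs of the simulator, and argue asymptotically, under further assumptions, that the cost is quadratic in $K$. Simulated observations have been resampled or permuted within ABC by Buzbas and Rosenberg (2015), Lee et al. (2019) and Luciano et al. (2025). We know of no earlier finite-sample bound on simulations and running time that is polynomial in $K$ and holds for summary values of arbitrary distribution.

**Example.** Let $T$ be the sum of $n$ independent vectors with $K$ coordinates, each of unit variance and bounded by a constant. The coordinates may be discrete, skewed and dependent. Take $\sigma^2$ to be a large multiple of $K\log n$, and add $N(0,\sigma^2{\rm Id})$ noise to the observed summary. This inflates each variance by a factor $1+O(K\log n/n)$, which is negligible when $K=o(n/\log n)$. Integrating out the noise shows that the standard sampler has average acceptance probability at most $2^{-K/2}$, even at the true parameter. Theorem 1 evaluates the same likelihood (1) from $O(K)$ simulated data sets.

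We answer the question of Ratmann et al. for sums of summary values, with no model for the values and no link function. Sections 2.1-2.2 define the target and the algorithm. Section 2.3 fixes all tuning parameters and states the main theorem. Section 2.4 turns it into guarantees for parameter inference, and Section 2.5 gives lower bounds for all likelihood-free methods. Section 3 treats smooth models and time series. The proofs are in Appendices S1-S4.

## 2 Accurate ABC with arbitrarily many summaries

### 2.1 Summary values and the ABC target

Each data set yields summary values $Z_1,\dots,Z_n\in\mathbb R^K$, where $n\ge3$, and the summary is $T=\sum_iZ_i$. We assume:

- **A1** Under each $\theta$, the $Z_i$ are independent.
- **A2** Each $Z_i$ takes values in a set of diameter at most $\Delta$ that does not depend on $\theta$.
- **A3** The tolerance satisfies $\sigma\ge5\Delta\sqrt{\log n}$.

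The $Z_i$ need not be identically distributed. A2 can be enforced by clipping and A3 is a choice, so A1 is the only assumption on the model. The simulator is a black box that returns a data set for a given $\theta$.

We use noisy ABC (Fearnhead and Prangle, 2012; Wilkinson, 2013). The observed summary is perturbed once, to

$$S=T+\sigma G,\qquad G\sim N(0,{\rm Id}).$$

The density of $S$ is $p_\theta(s)=(2\pi\sigma^2)^{-K/2}\ell_{\rm abc}(s|\theta)$. Hence $\pi_{\rm abc}(\theta|s)\propto\ell_{\rm abc}(s|\theta)\pi(\theta)$ is exactly the posterior given $S=s$.

Let $\Sigma_\theta$ be the covariance of $T$. The cost will depend on the *effective number of summaries*

$$K_\theta={\rm tr}\{\Sigma_\theta(\Sigma_\theta+\sigma^2{\rm Id})^{-1}\}.$$

Since ${\rm tr}\,\Sigma_\theta\le n\Delta^2/2$, we have $K_\theta\le\kappa$, where

$$\kappa=\min\{K,\ n\Delta^2/\sigma^2\}.$$

Under A3, $\kappa\le n/(25\log n)$ however large $K$ is.

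### 2.2 Recombining simulated summary values

Simulate $m$ data sets at $\theta$, and let $Y_{ij}$ be the $i$th summary value of the $j$th data set. By A1, each $\mathbf j\in\{1,\dots,m\}^n$ selects values $Y_{1j_1},\dots,Y_{nj_n}$ with the correct joint law. Put

$$H(\mathbf j)=\frac{\|\sum_iY_{ij_i}-s\|^2}{2\sigma^2},\qquad \bar\ell=m^{-n}\sum_{\mathbf j}e^{-H(\mathbf j)}.\tag{2}$$

Then $\bar\ell$ is unbiased for (1). It is a product-form estimator in the sense of Kuntz et al. (2022). The sum has $m^n$ terms and does not factorise, so we estimate it by annealed importance sampling (Neal, 2001).

**Recombination estimator**

1. Simulate $m$ data sets at $\theta$ and extract the $Y_{ij}$.
2. Draw $\mathbf J^0$ uniformly from $\{1,\dots,m\}^n$.
3. For $l=1,\dots,L-1$, obtain $\mathbf J^l$ from $\mathbf J^{l-1}$ by $t$ Gibbs updates for the distribution $\mu_l\propto e^{-lH/L}$. An update picks $i$ uniformly and redraws $j_i$ from its conditional distribution.
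4. Return $\hat\ell=\exp\{-L^{-1}\sum_{l=0}^{L-1}H(\mathbf J^l)\}$.

Only step 1 calls the simulator.

### 2.3 Calibration

For a target accuracy $\eta\in(0,1]$, set

$$R=1+\frac{n\Delta(\|\sum_iY_{i1}-s\|+n\Delta)}{\sigma^2},\qquad L=\Big\lceil\frac{32R^2}{\eta^2}\Big\rceil,\qquad t=\Big\lceil n\Big(n\log m+R+2\log\frac{8L}{\eta}\Big)\Big\rceil.\tag{3}$$

**Theorem 1 (ABC likelihood at polynomial cost).** *Suppose A1-A3 hold and calibrate by (3).*

*(i) For every $\theta$, $s$ and $m$, the estimator $\hat\ell$ is positive and has mean $\ell_{\rm abc}(s|\theta)$.*

*(ii) Let $m\ge64(K_\theta+1)/\eta^2$, and let $s=S\sim p_\theta$ be independent of the simulations. Then*

$$E\left|\frac{\hat\ell}{\ell_{\rm abc}(S|\theta)}-1\right|\le\eta.\tag{4}$$

*(iii) The estimator takes $O(LtmK)$ arithmetic operations. When $s=S$, whichever parameter generated the data, the expected number of operations is polynomial in $n$, $K$, $m$ and $1/\eta$.*

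The proof is in Appendix S3 and has two parts.

The first part bounds the number of simulations. The ratio $\bar\ell/\ell_{\rm abc}$ is the likelihood ratio for the hypothesis that $S$ was computed from a hidden recombination of the simulated values. It is close to one if such an $S$ would carry little information about those values. We show that this information is $O\{(K_\theta+1)/m\}$.

The second part bounds the running time. We show that the Gibbs sampler has spectral gap at least $1/(2n)$, for all simulated values, all $s$ and all $K$. Similar updates are used for privatised data by Ju et al. (2022). The mixing results that we know of do not cover this case. They concern binary variables, and they require a weak interaction (Eldan et al., 2022), pay exponentially for its repulsive part (Koehler et al., 2022), or allow one strong repulsive direction (Mikulincer and Sohn, 2025). An informative ABC kernel constrains many directions strongly.

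### 2.4 Parameter inference

Let $\theta\sim\pi$, and generate the data and $S$ from $\theta$. The *error* of a sampler with output $\hat\theta$ is

$$E\ {\rm TV}\{{\rm law}(\hat\theta|S),\ \pi_{\rm abc}(\cdot|S)\},$$

where TV is total variation distance. Write $W=\hat\ell/\ell_{\rm abc}(s|\theta)$ and $e(s)=\int E|W-1|\,\pi_{\rm abc}(d\theta|s)$. If (4) holds for all $\theta$, then $E\,e(S)\le\eta$. So the estimator is accurate at the parameters that the posterior supports, which is what Monte Carlo algorithms need.

**Theorem 2 (Posterior sampling).** *Suppose A1-A3 hold and $m\ge64(K_\theta+1)/\eta^2$ for all $\theta$.*

*(i) Suppose that the parameter space splits into $N_0$ cells, within each of which ${\rm TV}(p_\theta,p_{\theta'})\le\eta'$. Draw $N$ parameters from the prior, and return one with probability proportional to its $\hat\ell$. The error is at most $\eta+2\eta'+4N_0/N$.*

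*(ii) Consider any Metropolis-Hastings chain for $\pi_{\rm abc}(\cdot|s)$ and its pseudo-marginal version based on $\hat\ell$. The latter targets $\pi_{\rm abc}(\cdot|s)$ exactly. If both start from a law with density at most $M$ relative to $\pi_{\rm abc}(\cdot|s)$, the laws of their first $N$ steps differ by at most $(3N+1)M\,e(s)$ in total variation.*

Part (ii) places no restriction on the dimension of $\theta$. A polynomial mixing bound from a warm start for the likelihood-based chain gives a polynomial-time likelihood-free sampler.

It remains to compare $\pi_{\rm abc}$ with the posterior given the full data. For this the summaries must be approximately sufficient.

- **A4** The observations $x_i$ are independent, $Z_i=\phi_i(x_i)$, and $x_i$ has density
$$h_i(x)\exp\{\langle\lambda(\theta),\phi_i(x)\rangle+r_{\theta i}(x)-A_i(\theta)\},\qquad |r_{\theta i}|\le\rho.$$

The functions $h_i$, $\lambda$ and $r_{\theta i}$ need not be known, and $\lambda$ need not be injective or continuous. A4 is restrictive for small $K$. Since $K$ may now be large, it covers general smooth models (Section 3.1).

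**Theorem 3 (KL divergence from the exact posterior).** *Suppose A1-A4 hold. For every prior and every estimator $\hat\lambda(S)$,*

$$E\ {\rm KL}\{\pi(\cdot|x)\,\|\,\pi_{\rm abc}(\cdot|S)\}\le2\sigma^2E\|\lambda(\theta)-\hat\lambda(S)\|^2+4n\rho.$$

The number of summaries does not appear in this bound.

### 2.5 Optimality

Consider models that satisfy A1-A2 and have two equally likely parameter values. Let $N^*$ be the smallest number of simulated data sets with which some sampler has error at most $1/4$ in all such models. The sampler sees $S$, may choose its simulations adaptively, and has unlimited computing time.

**Theorem 4 (Simulation cost and tolerance threshold).** *There is an absolute constant $C$ such that:*

*(i) If A3 holds and $\kappa\ge400$, then $10^{-6}\kappa\le N^*\le C\kappa$.*

*(ii) If $\sigma\le\Delta/16$ and $K\ge\Delta^2/(8\sigma^2)$, then*

$$\tfrac16\exp\{\Delta^2/(64\sigma^2)\}\le N^*\le Cn\exp(\Delta^2/\sigma^2).$$

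*The upper bound in (ii) holds for every $\sigma$ and $K$.*

Thus the number of data sets in Theorem 1 has the optimal order. Moreover, a number of simulations polynomial in $n$ suffices for all $K$ if and only if $\Delta/\sigma=O(\sqrt{\log n})$. Exponential cost is forced only when the tolerance is fine enough to resolve individual summary values.

## 3 Applications

### 3.1 Smooth models without low-dimensional sufficient statistics

Let $x_1,\dots,x_n$ be independent with density $f_\theta$ on $[0,1]^d$. Let $e_1,e_2,\dots$ be the nonconstant functions of the real orthonormal trigonometric basis, ordered by frequency, so that $|e_k|\le\sqrt2$. Put $\|f\|_a^2=\sum_kk^{2a}\langle f,e_k\rangle^2$. This is equivalent to the periodic Sobolev seminorm of order $ad$. Fix $b>a>1/2$ and use

$$\phi(x)=(k^{-a}e_k(x))_{k\le K},\qquad K=\lceil n^{4/(2b-1)}\rceil.$$

Then A2 holds with $\Delta^2=8\sum_{k\ge1}k^{-2a}$, and we set $\sigma=5\Delta\sqrt{\log n}$. The summary is a truncated kernel mean embedding, as in Park et al. (2016). It depends on the model only through the smoothness $b$.

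**Corollary 1 (Full-data posterior).** *Suppose $\sup_\theta\|\log f_\theta\|_b<\infty$.*

*(i) Uniformly over priors, the expected KL divergence in Theorem 3 is $O\{\log n\,(\log n/n)^{(b-a)/(b+a)}\}$.*

*(ii) Suppose also that $\theta$ ranges over a bounded subset of $\mathbb R^D$, with $D$ fixed, and that $\|\log f_\theta-\log f_{\theta'}\|_a\le C\|\theta-\theta'\|$. Then the sampler of Theorem 2(i) attains error $7/n$ in expected time polynomial in $n$.*

*(iii) Suppose in addition that $\|\log f_\theta-\log f_{\theta'}\|_0\ge c\|\theta-\theta'\|$ with $c>0$. Then the expected KL divergence is $O(\log n/n)$. The law of the sampler's output is within $O(\sqrt{\log n/n})$ of $\pi(\cdot|x)$ in expected total variation.*

Parts (i) and (ii) require neither identifiability nor an asymptotically normal posterior.

### 3.2 Time series

Let $X_1,X_2,\dots$ be a time series, not necessarily stationary. Let $\beta(w)$ be the supremum, over $\theta$ and $u$, of the total variation distance between the joint law of $(X_{\le u},X_{>u+w})$ and the product of its marginals. Cut the series into $n$ blocks separated by gaps of $w$ time points, and let $Z_i$ be any function of block $i$ that satisfies A2. The algorithm simulates whole series and recombines their blocks.

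**Corollary 2 (Thinned time series).** *Suppose A2-A3 hold and $m\ge64(\kappa+1)/\eta^2$. Then the bound of Theorem 2(i) holds with the additional term $(Nm+6)n\beta(w)$.*

Under geometric mixing and with $N$ polynomial in $n$, gaps of logarithmic length make this term negligible. The target is the posterior given the noisy sum over the blocks.

**Example.** For the MA(1) model studied by Ratmann et al. (2013), $\beta(1)=0$. Dropping one time point between blocks makes A1 exact. Any number of clipped autocovariances and higher moments of the blocks can then be used together, with no adjustment for the correlations between them.

## 4 Discussion

For sums of independent summary values, the tolerance and the amount of simulation can be prescribed without modelling the values. A tolerance of $5\Delta\sqrt{\log n}$ suffices, together with a number of simulated data sets proportional to the effective number of summaries.

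One covariance inequality, Lemma 3, is used three times. First, it shows that the Gibbs sampler over recombinations mixes rapidly. Second, it shows that the density of the noisy summary is nearly log-concave, which gives the optimal number of simulations. Third, it bounds the information that the tolerance discards.

The results have limits. The error bounds are averages over data from the model and over the added noise. Under misspecification the estimator is still unbiased, but we do not bound its error. The cost of exploring the parameter space remains that of the corresponding likelihood-based sampler. For time series we do not quantify the information lost in the gaps. The running time in (3) is a polynomial of high degree, the constants are not optimised, and we report no numerical experiments. Finally, for tolerances between $\Delta/\sqrt{\log n}$ and $5\Delta\sqrt{\log n}$ polynomially many simulations suffice, but we do not know whether polynomial time does.

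## S1 Covariance bounds for the Gaussian kernel

We compare two independent copies of a distribution, as in the duplicate-variable method of Ginibre (1970). We then use positivity of a Fourier representation, an idea from the theory of Coulomb gases (Fröhlich and Park, 1978). Here positivity is only approximate, and Lemma 1 controls the defect. The factor $\sqrt{\log n}$ plays the same role as in the smoothing of lattices (Micciancio and Regev, 2007).

Put $\varepsilon=1/(50\log n)$ and $\tau=e^{-1/(8\varepsilon)}=n^{-25/4}$. Let $d_1,\dots,d_k\in\mathbb R^K$ satisfy $k\le n$ and $\|d_i\|^2\le\varepsilon$. Let $\gamma$ be the standard Gaussian law of $g\in\mathbb R^K$, and write $g_i=\langle g,d_i\rangle$. For $A\subseteq\{1,\dots,k\}$ define

$$\mathcal N_A=\int\prod_{i\in A}|\cos g_i|\,d\gamma,\qquad d\nu_A=\mathcal N_A^{-1}\prod_{i\in A}|\cos g_i|\,d\gamma.$$

**Lemma 1 (Sub-Gaussian Fourier measure).** *For all $A$ and $v$, $\int e^{\langle v,g\rangle}d\nu_A\le2e^{\|v\|^2/2}$.*

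*Proof.* Let $c(x)=\cos(x)\mathbf 1\{|x|\le\pi/2\}$, which is even and log-concave. We claim that for disjoint $A,B$ and all real phases $u_i$,

$$\int\prod_{i\in A}|\cos(g_i+u_i)|\prod_{i\in B}c(g_i+u_i)\,d\gamma\le(1+5\tau)^{|A|}\int\prod_{i\in A\cup B}c(g_i)\,d\gamma.\tag{S1}$$

We use induction on $|A|$. Marginals of log-concave functions are log-concave (Prékopa, 1973). So for $A=\emptyset$ the left side is an even log-concave function of the phases, and it is largest at zero.

For the induction step, we first note that for each $u$ there is $u'$ such that $|\cos(x+u)|\le c(x+u')$ whenever $|x|\le1/2$. To see this, reduce $u$ modulo $\pi$ to $|u|\le\pi/2$. If $|u|\le\pi/2-1/2$, take $u'=u$. Otherwise $|\cos(x+u)|\le\sin1<\cos(1/2)$, and we take $u'=0$.

Let $x_l=1/2+2l$. Since $\cos1>1/2$, for every real $x$ we have

$$|\cos(x+u)|\le c(x+u')+2\sum_{\pm}\sum_{l\ge0}c\{x\mp(x_l+1)\}\,e^{x_l(\pm x-x_l)/\varepsilon}.\tag{S2}$$

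Indeed, if $\pm x\in[x_l,x_l+2]$, the corresponding term, with its factor 2, is at least one.

Apply (S2) to one factor $i\in A$, and use

$$\int e^{\langle v,g\rangle}F(g)\,d\gamma=e^{\|v\|^2/2}\int F(g+v)\,d\gamma\tag{S3}$$

with $v=\pm x_ld_i/\varepsilon$. The shift changes only the phases. Each resulting integral is covered by the induction hypothesis, with $i$ moved from $A$ to $B$. The coefficients add up to at most $1+4\sum_{l\ge0}e^{-x_l^2/(2\varepsilon)}\le1+5\tau$. This proves (S1).

The lemma follows from (S3) and from (S1) with $B=\emptyset$, because $c\le|\cos|$ and $(1+5\tau)^n\le2$. ∎

**Lemma 2 (Random signs).** *Let $\xi\in\{-1,1\}^k$ have probability proportional to $\exp(-\|U\|^2/2)$, where $U=\sum_i\xi_id_i$. Put $\delta=1/(4\log n)$. For all $\alpha\in\mathbb R^k$ and $v\in\mathbb R^K$,*

$$E\Big(\sum_i\alpha_i\xi_i\Big)^2\le(1+\delta)\|\alpha\|^2,\qquad E\langle v,U\rangle^2\le(1+3/n)\|v\|^2.$$

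*Proof.* Let $\Omega=\{g:\max_i|g_i|\le1/2\}$. Lemma 1 and Chernoff's bound give $\nu_A(\Omega^c)\le4n\tau$ for every $A$. For a unit vector $v$, Lemma 1 also gives $\int\cosh\langle v,g\rangle\,d\nu_A\le2\sqrt e$. So the second and fourth moments of $\langle v,g\rangle$ under $\nu_A$ are at most 5 and 56.

Write $\mathcal N$ and $\nu$ when $A=\{1,\dots,k\}$. Since $e^{-\|u\|^2/2}=\int e^{{\rm i}\langle g,u\rangle}d\gamma$, and all the cosines are positive on $\Omega$,

$$\mathcal Z:=2^{-k}\sum_\xi e^{-\|U\|^2/2}=\int\prod_i\cos g_i\,d\gamma\ge(1-8n\tau)\mathcal N\ge0.97\,\mathcal N.$$

For $i\ne j$, the same representation gives

$$\mathcal Z\,E\xi_i\xi_j=-\int\sin g_i\sin g_j\prod_{l\ne i,j}\cos g_l\,d\gamma.\tag{S4}$$

Multiply (S4) by $\alpha_i\alpha_j$ and sum over $i\ne j$. On $\Omega$,

$$-\sum_{i\ne j}\alpha_i\alpha_j\tan g_i\tan g_j\le\sum_i\alpha_i^2\tan^2g_i\le1.2\sum_i\alpha_i^2g_i^2,$$

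so $\Omega$ contributes at most $6\varepsilon\mathcal N\|\alpha\|^2$.

For $\Omega^c$, let $A$ be the complement of $\{i,j\}$. Then $\mathcal N\ge\cos^2(1/2)\,\nu_A(\Omega)\mathcal N_A\ge\mathcal N_A/2$. The part of (S4) over $\Omega^c$ is therefore at most $8n\tau\mathcal N$ in absolute value. Altogether, for $n\ge3$,

$$\sum_{i\ne j}\alpha_i\alpha_jE\xi_i\xi_j\le\frac{6\varepsilon+8n^2\tau}{0.97}\|\alpha\|^2\le\delta\|\alpha\|^2.$$

For the second claim, let $v$ be a unit vector. Differentiating the Fourier representation twice gives $\langle v,u\rangle^2e^{-\|u\|^2/2}=\int(1-\langle v,g\rangle^2)e^{{\rm i}\langle g,u\rangle}d\gamma$. Hence

$$E\langle v,U\rangle^2=1-\frac1{\mathcal Z}\int\langle v,g\rangle^2\prod_i\cos g_i\,d\gamma\le1+\frac{1}{0.97}\int_{\Omega^c}\langle v,g\rangle^2d\nu\le1+\frac{\sqrt{56\cdot4n\tau}}{0.97}\le1+\frac3n.\qquad∎$$

**Lemma 3 (Covariance and spectral gap).** *Let $P_1,\dots,P_k$ be arbitrary probability measures, with $k\le n$. Let $z_i$ be maps into $\mathbb R^K$ whose ranges have diameter at most $\Delta$, and put $T(y)=\sum_iz_i(y_i)$. Suppose A3 holds, fix any $s$, and let*

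$$\mu(dy)\propto\exp\{-\|T(y)-s\|^2/(2\sigma^2)\}\prod_iP_i(dy_i).$$

*Then, for square-integrable $F_i$ and $F$:*

*(a) ${\rm Var}_\mu\{\sum_iF_i(y_i)\}\le(1+\delta)\sum_i{\rm Var}_\mu F_i$;*

*(b) ${\rm Cov}_\mu(T)\preceq(1+3/n)\sigma^2{\rm Id}$;*

*(c) ${\rm Var}_\mu F\le2\sum_iE_\mu{\rm Var}_\mu(F|y_{-i})$.*

*Proof.* Draw $u,u'$ independently from $\prod_iP_i$, and draw independent uniform signs $\xi_i$. Set $(y_i,y_i')=(u_i,u_i')$ if $\xi_i=1$ and $(y_i,y_i')=(u_i',u_i)$ otherwise. Reweight the law of $(u,u',\xi)$ by the product of the kernels at $y$ and $y'$. Then $y$ and $y'$ are independent with law $\mu$.

We have

$$\|T(y)-s\|^2+\|T(y')-s\|^2=\tfrac12\|T(y)+T(y')-2s\|^2+\tfrac12\|T(y)-T(y')\|^2,$$

and the first term on the right does not depend on $\xi$. So, given $(u,u')$, the signs have the law of Lemma 2 with $d_i=\{z_i(u_i)-z_i(u_i')\}/(\sqrt2\sigma)$. By A3, $\|d_i\|^2\le\varepsilon$.

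Now use ${\rm Var}_\mu F=\frac12E\{F(y)-F(y')\}^2$. Part (a) follows with $\alpha_i=F_i(u_i)-F_i(u_i')$, because $\alpha_i\xi_i=F_i(y_i)-F_i(y_i')$. Part (b) follows from $T(y)-T(y')=\sqrt2\sigma U$.

Part (c) is the usual passage from spectral independence to a spectral gap (Carlen et al., 2003; Anari et al., 2020), which we include for completeness. Let $F$ be centred and put $F_i=E(F|y_i)$. Then $\sum_i{\rm Var}F_i=E(F\sum_iF_i)$. By Cauchy-Schwarz and (a), $\sum_i{\rm Var}F_i\le(1+\delta){\rm Var}F$, that is,

$$(k-1-\delta){\rm Var}F\le\sum_iE\,{\rm Var}(F|y_i).$$

Let $c_k$ be the best constant in (c) over all measures of the stated form with $k$ factors, so that $c_1=1$. Conditioning on $y_i$ gives a measure of the same form with $k-1$ factors. Thus $(k-1-\delta)c_k\le(k-1)c_{k-1}$. Since $\delta\le1/4$,

$$c_k\le\prod_{j=1}^{n-1}(1-\delta/j)^{-1}\le\exp\{\tfrac43\delta(1+\log n)\}\le e^{2/3}<2.\qquad∎$$

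## S2 Information about the simulated values

We write $I(\cdot\,;\cdot)$ for mutual information. Measuring what a statistic reveals about a larger sample from which its input was selected is related to the approach of Steinke and Zakynthinou (2020).

**Lemma 4 (One summary value).** *Let $Z$, $U_0$ and $G$ be independent, with $Z$ in a set of diameter at most $\Delta$. Put $U=U_0+\sigma G$ and $S=Z+U$, with densities $q$ and $p$. Let $Z'$ be an independent copy of $Z$, and put $f=q(S-Z')/p(S)$. Then $Ef^2\le e^{\Delta^2/\sigma^2}$. Under A3,*

$$P(f<1/2)\le2n^{-6},\qquad E(f-1)^2\le4I(Z;S)+4n^{-6}.$$

*Proof.* For $r\ge1$ or $r\le0$, the function $(x,y)\mapsto x^ry^{1-r}$ is jointly convex. The densities $q(\cdot-z)$ and $p$ are mixtures over $(U_0,Z)$ of Gaussians with means $U_0+z$ and $U_0+Z$. Jensen's inequality and a Gaussian integral give

$$Ef^r\le\exp\{r(r-1)\Delta^2/(2\sigma^2)\}.$$

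The case $r=2$ is the first claim.

Put $r_0=(\sigma^2/\Delta^2)\log2$. Under A3, $r_0>2$ and $2^{-r_0}\exp\{r_0^2\Delta^2/(2\sigma^2)\}\le n^{-6}$. Markov's inequality with $r=1-r_0$ gives $P(f<1/2)\le2n^{-6}$. With $r=r_0$ it gives $E(f^2\mathbf 1\{f>2\})\le4n^{-6}$.

Finally, $\psi(f)=f\log f-f+1$ is nonnegative and has mean $I(Z;S)$. It satisfies $(f-1)^2\le4\psi(f)$ for $f\le2$. ∎

**Lemma 5 (All summary values).** *Suppose $Z_1,\dots,Z_n$ and $\sigma$ satisfy A1-A3. Then*

$$\sum_iI(Z_i;S)\le2\sigma^{-2}E\|T-E(T|S)\|^2+1.$$

*Proof.* Let $U_i=S-Z_i$ have density $e^{-V_i}$. Differentiating the Gaussian mixture gives

$$\nabla V_i(u)=\sigma^{-1}E(G|U_i=u),\qquad\nabla^2V_i(u)=\sigma^{-2}{\rm Id}-\sigma^{-4}{\rm Cov}(T-Z_i|U_i=u).$$

By Lemma 3(b), the eigenvalues of $\nabla^2V_i$ lie in $[-3/(n\sigma^2),1/\sigma^2]$. Define

$$B_i(u,v)=V_i(u+v)-V_i(u)-\langle\nabla V_i(u),v\rangle.$$

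For $\|v\|\le\Delta\le\sigma/5$, it follows that

$$0\le B_i(u,v)+1/(2n)\le1.\tag{S5}$$

Let $Z_i'$ be an independent copy of $Z_i$. Let $Z_i''$ be drawn from the law of $Z_i$ given $S$, conditionally independently of everything else. Put

$$b_i'=E\,B_i(U_i,Z_i-Z_i'),\qquad b_i''=E\,B_i(U_i,Z_i-Z_i'').$$

In $b_i'$ the linear term has mean zero. So $b_i'$ is the KL divergence between the laws of $U_i+z$ and $U_i+z'$, averaged over independent draws $z,z'$ of $Z_i$. Convexity in the second argument gives $I(Z_i;S)\le b_i'$.

The law of $(Z_i,U_i,Z_i'')$ has density $f$ relative to that of $(Z_i,U_i,Z_i')$, with $f$ as in Lemma 4. Splitting on $\{f\ge1/2\}$ and using (S5) gives

$$b_i'\le2b_i''+1/(2n)+2n^{-6}.\tag{S6}$$

In $b_i''$, the terms $V_i(S-Z_i'')$ and $V_i(S-Z_i)$ have equal means. Also $E(T|Z_i,S)=S-\sigma^2\nabla V_i(U_i)$. Therefore

$$b_i''=-E\langle\nabla V_i(U_i),Z_i-E(Z_i|S)\rangle=\sigma^{-2}E\langle T,Z_i-E(Z_i|S)\rangle.$$

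Thus $\sum_ib_i''=\sigma^{-2}E\|T-E(T|S)\|^2$. Summing (S6) over $i$ completes the proof. ∎

**Lemma 6 (Number of simulations).** *Suppose A1-A2 hold, and let $s=S\sim p_\theta$ be independent of the simulations. Then*

$$\big(E|\bar\ell/\ell_{\rm abc}-1|\big)^2\le2ne^{\Delta^2/\sigma^2}/m.$$

*If A3 holds and $m>4$, the right side can be replaced by $(16K_\theta+10)/(m-4)$.*

*Proof.* Consider a second experiment. Draw $\mathbf J$ uniformly, put $Z_i=Y_{iJ_i}$, and let $S=\sum_iZ_i+\sigma G$. The pair $(T,S)$ has its original law. The joint law of $(S,Y)$ has density $\bar\ell/\ell_{\rm abc}$ relative to the product of its marginals. By Pinsker's inequality, the left side in the lemma is at most $2I(S;Y)$, computed in this experiment.

The rows $Y_i=(Y_{i1},\dots,Y_{im})$ are independent. So the chain rule gives $I(S;Y)\le\sum_iI_i$, where $I_i=I(S;Y_i|Y_{-i})$.

Condition on $Y_{-i}$ and use the notation of Lemma 4 with $Z=Z_i$. The density of $S$ given $Y$, divided by its density given $Y_{-i}$, is $m^{-1}\sum_jq(s-Y_{ij})/p(s)$. For fixed $s$ this is an average of $m$ independent terms of mean one. Bounding KL divergence by $\chi^2$ divergence gives

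$$I_i\le E(f-1)^2/m.$$

The first claim now follows from Lemma 4.

Under A3, Lemma 4 gives $mI_i\le4I(Z_i;S|Y_{-i})+4n^{-6}$. By the chain rule,

$$I(Z_i;S|Y_{-i})\le I(Y_i,Z_i;S|Y_{-i})=I_i+I(Z_i;S|Y).$$

Given $Y$, the $Z_i$ are still independent, so Lemma 5 applies conditionally:

$$\sum_iI(Z_i;S|Y)\le2\sigma^{-2}E\|T-E(T|S,Y)\|^2+1\le2K_\theta+1.$$

The last step holds because the best affine estimator of $T$ from $S$ has mean squared error $\sigma^2K_\theta$. Combining these bounds gives $(m-4)\sum_iI_i\le8K_\theta+5$. ∎

## S3 Proofs of the Theorems

**Proof of Theorem 1.** Condition on $s$ and $Y$. Put $\mathcal Z_l=m^{-n}\sum_{\mathbf j}e^{-lH(\mathbf j)/L}$, so that $\mathcal Z_0=1$ and $\mathcal Z_L=\bar\ell$. The updates at level $l$ preserve $\mu_l$. By induction, for every function $F$ and $l\le L-1$,

$$E\Big[F(\mathbf J^l)\prod_{h<l}e^{-H(\mathbf J^h)/L}\Big]=\mathcal Z_l\,\mu_l(F).$$

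Taking $l=L-1$ and $F=e^{-H/L}$ gives $E\hat\ell=\bar\ell$. This proves (i).

Any two recombined sums differ by at most $n\Delta$, so $\max H-\min H\le R$. Every state therefore has $\mu_l$-probability at least $m^{-n}e^{-R}$. Lemma 3 applies to $\mu_l$, with uniform $P_i$ and squared tolerance $\sigma^2L/l\ge\sigma^2$. The Gibbs kernel is an average of orthogonal projections, so it is positive semidefinite, and by Lemma 3(c) its spectral gap is at least $1/(2n)$. From any state, the total variation distance to $\mu_l$ after $t$ updates is at most

$$(m^ne^R)^{1/2}e^{-t/(2n)}\le\eta/(8L).$$

The sequence $(\mathbf J^l)$ is thus within $\eta/8$, in total variation, of an independent sequence with marginals $\mu_l$.

Let $\ell^\circ$ be the estimator computed from that independent sequence. Its mean is $\bar\ell$. Each factor $e^{-H/L}$ has relative variance at most $(e^{R/L}-1)^2/4\le R^2/L^2$. So the relative variance of $\ell^\circ$ is at most $e^{R^2/L}-1\le\eta^2/16$. Both $\hat\ell/\bar\ell$ and $\ell^\circ/\bar\ell$ have mean one, so

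$$E|\hat\ell/\bar\ell-1|=2E(1-\hat\ell/\bar\ell)_+\le E|\ell^\circ/\bar\ell-1|+\eta/4\le\eta/2.$$

Now remove the conditioning. By Lemma 6 and the choice of $m$, $E|\bar\ell/\ell_{\rm abc}-1|\le\eta/2$. Since $E(\bar\ell/\ell_{\rm abc})=1$, the triangle inequality gives (ii).

A Gibbs update costs $O(mK)$ operations if the current sum is stored. When $s=S$, A2 gives $\|\sum_iY_{i1}-S\|\le n\Delta+\sigma\|G\|$, so $R\le1+n^2+n\|G\|$. The moments of $\|G\|$ are polynomial in $K$, which proves (iii). ∎

**Proof of Theorem 2.** Fix $s$. Let $Q$ be the law of $(\theta,W)$ obtained by drawing $\theta\sim\pi_{\rm abc}(\cdot|s)$, running the estimator, and reweighting by $W$. Since $E(W|\theta)=1$, the $\theta$-marginal of $Q$ is $\pi_{\rm abc}(\cdot|s)$.

(i) Let $p=\int p_\theta\,\pi(d\theta)$. Relative to a prior draw with its estimator, $Q$ has density $V=Wp_\theta(s)/p(s)$. The selected pair has density

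$$N\,E\Big(\frac{V}{V+V_2+\dots+V_N}\,\Big|\,V\Big)\ge\frac{NV}{V+N},$$

by Jensen's inequality, where the $V_j$ are independent copies of $V$ and have mean one. Its total variation distance from $Q$ is therefore at most $E_Q\min(1,V/N)$.

Since $W\mathbf 1\{W>2\}\le2(W-1)_+$, we have $Q(W>2)\le e(s)$. Averaging over $S$, the error is at most

$$\eta+E\min\{1,\ 2p_\theta(S)/(Np(S))\}.$$

Let $\mathcal C$ be the cell that contains $\theta$, and let $p_{\mathcal C}$ be the prior mixture of the densities in that cell. Then $p\ge\pi(\mathcal C)p_{\mathcal C}$, and $P\{p_\theta(S)>2p_{\mathcal C}(S)\}\le2E\,{\rm TV}(p_\theta,p_{\mathcal C})\le2\eta'$. So the expectation above is at most $2\eta'+E[4/\{N\pi(\mathcal C)\}]\le2\eta'+4N_0/N$.

(ii) The pseudo-marginal chain is a Metropolis-Hastings chain with invariant law $Q$ (Andrieu and Roberts, 2009). Reweighting its initial state by $W$ changes its law by at most $Me(s)/2$. After this change, its law at every step is at most $MQ$.

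Couple the two chains through common proposals and common uniform variables. Let $r=r(\theta,\theta')$ be the Hastings ratio of the likelihood-based chain. The probability that the chains first differ at a given step is at most

$$M\,E|\min(W,rW')-W\min(1,r)|\le M\,E\{2|W-1|+r|W'-1|\}.$$

Here $\theta\sim\pi_{\rm abc}(\cdot|s)$, $\theta'$ is the proposal, and $W,W'$ are fresh. Multiplying by $r$ reverses the roles of $\theta$ and $\theta'$, so $E(r|W'-1|)\le e(s)$. The bound is thus $3Me(s)$ per step, and we sum over the $N$ steps. ∎

**Proof of Theorem 3.** Fix $s$. For $\lambda\in\mathbb R^K$, define the probability measure

$$Q_\lambda(dx)=\exp\Big\{\langle\lambda,T(x)\rangle-\frac{\|T(x)-s\|^2}{2\sigma^2}-\Psi(\lambda)\Big\}\prod_ih_i(x_i)\,dx_i.$$

The factor $e^{\langle\lambda,T\rangle}$ can be absorbed into the product measure. So Lemma 3(b) gives $\nabla^2\Psi\preceq2\sigma^2{\rm Id}$ everywhere.

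Let $P$ be the law of $x$ given $\theta$ and $S=s$, and write $\lambda=\lambda(\theta)$ and $\hat\lambda=\hat\lambda(s)$. By A4, $dP/dQ_\lambda\le e^{2n\rho}$. The inequality $E_PF\le{\rm KL}(P\|Q_\lambda)+\log E_{Q_\lambda}e^F$ gives

$$\begin{aligned}{\rm KL}(P\|Q_{\hat\lambda})&={\rm KL}(P\|Q_\lambda)+E_P\log\frac{dQ_\lambda}{dQ_{\hat\lambda}}\\&\le4n\rho+\Psi(2\lambda-\hat\lambda)-2\Psi(\lambda)+\Psi(\hat\lambda)\\&\le4n\rho+2\sigma^2\|\lambda-\hat\lambda\|^2.\end{aligned}$$

Since $\theta$ and $S$ are independent given $x$, the expected divergence in the theorem equals $I(\theta;x|S)$. The measure $Q_{\hat\lambda}$ depends only on $s$, so $I(\theta;x|S)\le E\,{\rm KL}(P\|Q_{\hat\lambda})$. ∎

**Proof of Theorem 4.** For the upper bound in (i), apply Theorem 2(i) with $N_0=2$, $\eta'=0$, $\eta=1/8$ and $N=64$. The proof of Theorem 2(i) uses only positivity, unbiasedness and (4). So for the upper bound in (ii) we may use $\bar\ell$ itself, with the first bound of Lemma 6.

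For the lower bounds, suppose that $\theta$ can be recovered from $S$ with error probability at most $0.02$. A posterior draw then equals $\theta$ with probability at least $0.96$. A sampler with error at most $1/4$ must have

$$P(\hat\theta=\theta)\ge0.71.\tag{S7}$$

We choose the model at random and bound the average of this probability.

(i) Put $k=\min\{K,\lfloor n\Delta^2/(4\sigma^2)\rfloor\}$, so that $k\ge\max(100,\kappa/5)$, and put $\alpha=10/\sqrt{nk}$. Let $\theta=\pm1$ and fix $v\in\{-1,1\}^k$. The first $k$ coordinates of each $Z_i$ are independent signs with means $\theta\alpha v_1,\dots,\theta\alpha v_k$, multiplied by $\Delta/(2\sqrt k)$. The other coordinates are zero.

The statistic $\langle v,S\rangle/\sqrt k$ has mean $\theta n\alpha\Delta/2$ and variance at most $n\Delta^2/(2k)$. By Chebyshev's inequality its sign is wrong with probability at most $2/(nk\alpha^2)=0.02$. So (S7) applies.

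Now let $v$ be uniform. A simulation at $\theta=-1$ is distributed as the negative of one at $\theta=1$. We may therefore give the sampler $N$ data sets $y$ from $\theta=1$, together with all the observed values $x$. Since $\theta$ is independent of $x$, and also of $y$,

$$I(\theta;x,y)=I(\theta;y|x)\le I(\theta,x;y)=I(x;y|\theta).$$

Given $\theta$, the $k$ coordinates are independent. In coordinate $j$, the joint law of $(x,y)$ has density $1+E(v_j|x,\theta)E(v_j|y)$ relative to the product of its marginals. If $p_\pm$ are the laws of $u\ge2$ independent signs with means $\pm\alpha$, the posterior mean of $v_j$ has second moment

$$\sum\frac{(p_+-p_-)^2}{2(p_++p_-)}\le\sum(\sqrt{p_+}-\sqrt{p_-})^2=2\{1-(1-\alpha^2)^{u/2}\}\le u\alpha^2.$$

Bounding KL divergence by $\chi^2$ divergence gives $I(\theta;x,y)\le k(n\alpha^2)(nN\alpha^2)=10^4N/k$. By Pinsker's inequality, $P(\hat\theta=\theta)\le1/2+\sqrt{5000N/k}$. With (S7), this gives $N\ge8\cdot10^{-6}k\ge10^{-6}\kappa$.

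(ii) Put $k=\lfloor\Delta^2/(8\sigma^2)\rfloor$ and $X=\exp\{\Delta^2/(64\sigma^2)\}\ge e^4$. Let $M$ be the largest even integer not exceeding $e^{k/8}$. Then $0.84X\le M\le X$.

By Hoeffding's inequality, a Hamming ball of radius $k/4$ contains at most a fraction $e^{-k/8}$ of the cube. Greedy selection therefore gives $M$ points of $\{\pm\Delta/(2\sqrt k)\}^k$ at mutual Euclidean distance at least $\Delta/2$. Group them in pairs, and in each pair assign one point to each parameter value. Under $\theta$, let $Z_1$ be uniform on the points assigned to $\theta$, and let the other $Z_i$ be zero.

The point nearest to $S$ differs from $Z_1$ with probability at most $M\exp\{-\Delta^2/(32\sigma^2)\}\le1/X<0.02$. So (S7) applies.

Now make the assignments independently at random. Each simulation reveals the assignment of one uniformly chosen pair. The pair that contains the observed point is revealed with probability at most $2N/M$. If it is not revealed, $\theta$ is independent of everything the sampler has seen. Hence $P(\hat\theta=\theta)\le1/2+N/M$, and $N\ge0.21M\ge X/6$. ∎

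## S4 Proofs of the Corollaries

**Proof of Corollary 1.** Constants below do not depend on $n$ or on the prior. Since $b>1/2$, Cauchy-Schwarz bounds the nonconstant part of $\log f_\theta$ uniformly. So the densities are uniformly bounded above and away from zero. The same argument shows that A4 holds with $\lambda_k(\theta)=k^a\langle\log f_\theta,e_k\rangle$ and $\rho=O(K^{1/2-b})=O(n^{-2})$.

Let $\theta'$ be drawn from $\pi_{\rm abc}(\cdot|S)$, conditionally independently of everything else. Put $t_\theta=E_\theta T$ and $\mathcal D^2=E\|t_\theta-t_{\theta'}\|^2$. Given $S$, the pair $(\theta,\theta')$ is exchangeable. Therefore

$$\mathcal D^2=2E\langle t_{\theta'}-t_\theta,\ S-t_\theta\rangle=2E\langle t_{\theta'}-t_\theta,\ T-t_\theta+\sigma G\rangle.$$

We have $E\|T-t_\theta\|^2\le n\Delta^2$. Also, the squared norm of the mean of a distribution is at most twice its KL divergence from $\gamma$. Thus

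$$E\|E(G|\theta,\theta')\|^2\le2I(G;\theta,\theta')=2I(G;\theta'|\theta)\le2I(S;\theta')=2I(S;\theta).$$

By Cauchy-Schwarz,

$$\mathcal D\le2\Delta\sqrt n+2\sigma\sqrt{2I(\theta;S)}.\tag{S8}$$

Write $F=\log f_\theta-\log f_{\theta'}$, $u=\|\lambda(\theta)-\lambda(\theta')\|$ and $v=\|t_\theta-t_{\theta'}\|/n$. The lower bound on the densities gives

$$c\|F\|_0^2\le\int F\,(f_\theta-f_{\theta'})\le uv+Cn^{-2}.\tag{S9}$$

Taking $\hat\lambda=E\{\lambda(\theta)|S\}$ in Theorem 3 bounds the expected divergence by $\sigma^2Eu^2+O(1/n)$.

(i) Hölder's inequality gives $u\le\|F\|_a\le C\|F\|_0^{1-a/b}$. With (S9), this yields $u^2\le C(v^{2\omega}+n^{-\omega})$, where $\omega=(b-a)/(b+a)$. Since $I(\theta;S)\le I(\theta;x)\le Cn$, (S8) gives $Ev^2=O(\log n/n)$. Jensen's inequality completes the proof.

(ii) Both densities integrate to one, so $\|F\|_\infty\le C\|F\|_a\le C\|\theta-\theta'\|$. Hence ${\rm KL}(f_\theta\|f_{\theta'})\le C\|\theta-\theta'\|^2$. By Pinsker's inequality, Theorem 2(i) applies with $\eta=\eta'=1/n$ and $N_0=O(n^{3D/2})$. Take $N=nN_0$ and use Theorem 1(iii).

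(iii) A partition into cells of diameter $n^{-1/2}$ has $O(n^{D/2})$ cells, and within each cell the laws of $x$ have bounded KL divergence. So $I(\theta;x)=O(\log n)$, and (S8) gives $Ev^2=O(1/n)$. Now $u\le C\|F\|_0$, so (S9) gives $u^2\le C(v^2+n^{-2})$. The expected divergence is therefore $O(\log n/n)$. The last claim follows from Pinsker's inequality and (ii). ∎

**Proof of Corollary 2.** Let $\zeta=n\beta(w)$. Separating one block at a time, as in Yu (1994), shows that the law of $(Z_1,\dots,Z_n)$ is within $\zeta$ of the product of its marginals. Theorem 2(i) applies to the product model with $\eta'+2\zeta$ in place of $\eta'$, which adds $4\zeta$ to the bound.

The error is the total variation distance between the laws of $(S,\hat\theta)$ and $(S,\theta)$. Returning to the original model changes the second law by at most $\zeta$. It changes the first by at most $(Nm+1)\zeta$, since one observed series and $Nm$ simulated series are involved. ∎
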